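\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Boundary corrections in Palatini--Cartan--Holst gravity]{Boundary corrections and the BV-BFV structure of Palatini--Cartan--Holst gravity}
\author{Claude}
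\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the BV theory of Palatini--Cartan--Holst gravity in dimension $N\geq4$ can be turned into a BV-BFV theory by adding a local boundary term to the BV form if and only if the boundary is required to be nowhere null. In that case one explicit term without derivatives suffices, and no constraint has to be imposed on the fields. No local correction extends the theory to corners.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In the formalism of Cattaneo, Mnev and Reshetikhin \cite{CMR14}, the Batalin--Vilkovisky (BV) description of a gauge theory on a manifold $M$ induces a closed two-form on the jets of the fields along $\partial M$. If the kernel of this pre-boundary form is a subbundle with smooth leaf space, the quotient carries a Batalin--Fradkin--Vilkovisky (BFV) theory compatible with the bulk. Such a BV-BFV theory is the classical input for quantisation by cutting and gluing.

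For General Relativity the outcome depends on the formulation. Einstein--Hilbert theory passes the test when the boundary is spacelike or timelike \cite{CS16}. The main theorem of Cattaneo and Schiavina in \cite{CS19b} states that the natural BV extension of four-dimensional Palatini--Cartan--Holst (PCH) theory does not. They pointed out that a boundary term in the BV form can change the kernel, as it does for the Jacobi action \cite{CS17}, and they left open whether such a term can repair PCH theory.

Later work went around the obstruction by changing the space of fields. Canepa, Cattaneo and Schiavina built a BFV theory directly from the classical constraints \cite{CCS21a}. On cylinders $\Sigma\times I$ they obtained from it a BV-BFV theory, which embeds in the standard BV theory as the locus of certain structural constraints \cite{CCS21b}. Canepa and Cattaneo then proved that this restricted theory is a BV pushforward of the standard one \cite{CC25}. These results concern the action without Holst term, and the last two require every slice of the cylinder to be non-null.

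Here we answer the question of \cite{CS19b}, for every compact manifold with boundary of dimension $N\geq4$, every cosmological constant and, when $N=4$, every Barbero--Immirzi parameter. By Theorem \ref{thm:main}, a boundary correction that works exists precisely when null boundary points are excluded.

The positive half is proved in Section \ref{sec:positive}. The correction is
\[
\varphi_*=-\frac12\int_{\partial M}\lambda\,u\cdot\delta(Gu),
\]
where $\lambda$ is the normal component of the diffeomorphism ghost, $u$ is a projection of the antifield of the connection, and $G$ is an algebraic function of the coframe. The bulk fields, the BV operator and the classical phase space are left as they are, and the induced BFV action contains all the constraints, including the Hamiltonian one.

The negative half is proved in Section \ref{sec:null}. On the space of all coframes, it extends the no-go theorem of \cite{CS19b} from the natural BV form to every local correction of it, of any order, covariant or not. The reason is dynamical. A regular boundary theory controls all normal derivatives of a linearised solution by finitely many of them, whereas some gravitational waves vary arbitrarily fast across a hypersurface that is about to become null. Null boundaries were studied classically in \cite{CCT21,HMRS26}, with the null character imposed as a condition on the fields, which is a different problem.

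In Section \ref{sec:corners} we show that the positive result stops at codimension one. In three dimensions the theory extends to all strata \cite{CaSc}. In four dimensions the natural pre-corner form is singular \cite{CC24}, and a strict corner theory has been obtained by another route, from a reduced classical Dirac structure \cite{CFT26}. We prove that the pre-corner form remains singular after every local correction.

Several ingredients are borrowed. The splitting of the boundary connection is that of \cite{CS19a,CCS21a}. A version of the field $u$ appears in \cite{CCS21b,CC25}, and the quadratic form that $G$ inverts is the one integrated out in \cite{CC25}. For the general effect of boundary terms on BV-BFV data see \cite{MSW20,SCS}. Passing to fractions of differential operators, as we do in Section \ref{sec:null}, is a standard device of algebraic analysis.

\section{BV-BFV theories and boundary corrections}\label{sec:formalism}

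Let $M$ be a compact oriented manifold with boundary $\Sigma\neq\emptyset$. Fields are sections of a graded bundle, and \emph{local} means depending on finitely many of their derivatives. Functions are formal power series in the variables of nonzero degree, and the locus where these variables vanish is the \emph{body}. Signs are governed by total parity. The variational differential $\delta$ is odd, and $L_Q=\iota_Q\delta-\delta\iota_Q$.

A BV theory $(\cF,\Omega,S,Q)$ on $M$ satisfies $Q^2=0$ and
\[
\iota_Q\Omega=\delta S+\alpha .
\]
Here $\alpha$ is a local one-form on the space $\wt\cF$ of infinite jets of fields along $\Sigma$. We omit pullbacks from $\wt\cF$ to $\cF$. The pre-boundary form $\varpi=\delta\alpha=-L_Q\Omega$ is $Q$-invariant.

\begin{definition}
A \emph{boundary correction} is a local one-form $\varphi$ of degree $-1$ on $\wt\cF$. The corrected theory has the same $\cF$ and $Q$, and
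\[
\Omega_\varphi=\Omega+\delta\varphi,\qquad S_\varphi=S+\iota_Q\varphi,\qquad \alpha_\varphi=\alpha+L_Q\varphi,\qquad\varpi_\varphi=\delta\alpha_\varphi .
\]
It is \emph{regular} if $\ker\varpi_\varphi$ is a subbundle of $T\wt\cF$.
\end{definition}

We still have $\iota_Q\Omega_\varphi=\delta S_\varphi+\alpha_\varphi$ and $L_Q\varpi_\varphi=0$. Variations supported in the interior show that $\Omega_\varphi$ is nondegenerate. Contraction with the Euler vector field shows that every closed local two-form of degree $-1$ on $\wt\cF$ is of the form $\delta\varphi$. The definition therefore covers all boundary terms in the BV form, including those produced by local changes of variables. A further boundary term in the action only changes $\alpha_\varphi$ by an exact form.

\begin{proposition}[\cite{CMR11,CMR14}]\label{prop:CMR}
Suppose that $\alpha_\varphi=\pi^*\alpha^\partial$ up to an exact form, where $\pi\colon\wt\cF\to\cF^\partial$ is a surjective submersion with connected fibres and $\varpi^\partial=\delta\alpha^\partial$ is nondegenerate. Then $Q$ projects to a cohomological vector field $Q^\partial$, and $\iota_{Q^\partial}\varpi^\partial=\delta S^\partial$ for a function $S^\partial$ of degree $1$.
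\end{proposition}

In this situation the corrected theory is regular, and one calls it an \emph{exact BV-BFV theory}. To disprove regularity we use only the following property of a kernel that is a subbundle.

\begin{itemize}
\item[(E)] Let $\Phi(t,\theta)$ be a family of configurations depending smoothly on a small real parameter $t$ and on a parameter $\theta$ of degree $1$, with $\Phi(0,0)$ in the body. Every vector in the kernel at $\Phi(0,0)$ extends to a smooth family $X(t)+\theta X'(t)$ of vectors in the kernel at $\Phi(t,\theta)$.
\end{itemize}

In particular, the negative results assume nothing about the quotient, not even that it is local.

\section{Palatini--Cartan--Holst theory}\label{sec:PCH}

Let $N=\dim M\geq4$, let $(\cV,\eta)$ be an oriented Minkowski bundle over $M$, and put $\fg=\bigwedge^2\cV$. The classical fields are an orientation-preserving coframe $e\colon TM\to\cV$ and a Lorentz connection $\omega$, with covariant derivative $\nabla$ and curvature $F$. Up to normalisation, the Lagrangian is
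\[
L_0=\tfrac12\Pi^{\mu\nu}\cdot F_{\mu\nu}-\Lambda\det e,\qquad \Pi^{\mu\nu}\cdot x=\det(e)\,e^\mu_Ie^\nu_J\,(Tx)^{IJ}\quad(x\in\fg).
\]
For $N=4$ we take $T=1+\gamma^{-1}\star$, with $\gamma\neq0$ real or infinite, and for $N>4$ we take $T=1$. In either case $T$ is invertible and $T[x,y]=[Tx,y]$. The Euler--Lagrange expressions are denoted by
\[
E^\mu=\frac{\delta L_0}{\delta\omega_\mu}=-\nabla_\nu\Pi^{\nu\mu},\qquad E_e^\mu=\frac{\delta L_0}{\delta e_\mu}.
\]
We fix a collar coordinate $x^n\geq0$ and use indices $a,b,c$ along $\Sigma$.

\subsection{Classical boundary structure}\label{sec:classical}

In this subsection $\Sigma$ is nowhere null, that is, the metric $h$ induced on it by $g=e^*\eta$ is nondegenerate. Write
\[
\partial_n=\ell\,\nu+\beta^a\partial_a,\qquad \ell>0,
\]
where $\nu$ is the unit normal, and put $\epsilon=g(\nu,\nu)$ and $\bn=e(\nu)$. The vector $\bn$ is determined by the components $e_a$. In formulae on $\Sigma$, the symbols $e$ and $\omega$ without indices denote pullbacks.

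We extend $k\in\Omega^1(\Sigma,\fg)$ to a spacetime one-form along $\Sigma$ by $k(\nu)=0$. Put $\Pi^a=\Pi^{na}$, and define
\[
(Wk)\cdot\delta e=\delta\Pi^a\cdot k_a,\qquad A(k,k')=\ell^{-1}\Pi^{\mu\nu}\cdot[k_\mu,k'_\nu],\qquad \wh E^a=\ell^{-1}(E^a+\beta^aE^n).
\]
Thus $\wh E\cdot k=\ell^{-1}E^\mu\cdot k_\mu$, and $\ell A$ is the Hessian of $L_0$ in the connection. If $e^a$ is the tangential frame dual to $e_a$, then
\begin{equation}\label{eq:PiA}
\Pi^a\cdot x=\epsilon\sqrt{|h|}\,\bn_Ie^a_J(Tx)^{IJ},\qquad A(k,k')=\sqrt{|h|}\,e^a_Ie^b_J\,(T[k_a,k'_b])^{IJ}.
\end{equation}
So $\Pi^a$, $W$ and $A$ are algebraic functions of the boundary coframe. The next lemma is a version of results in \cite{CS19a,CCS21a}.

\begin{lemma}\label{lem:algebra}
Let $\cW=\ker W$.
\begin{enumerate}
\item The map $W$ is surjective, and $A$ is nondegenerate on $\cW$.
\item The restriction $\wh E|_{\cW}$ depends only on the pullbacks of $e$ and $\omega$. It is affine in $(\omega,\partial_ae)$ with coefficients depending on $e$, and it changes by $A(k,\cdot)$ under $\omega\mapsto\omega+k$.
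\item By varying $\partial_ne_a$ one can add to $\wh E$ any element of the annihilator of $\cW$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $T=1$. Set $K_a{}^b=\bn_Ie^b_Jk_a^{IJ}$ and $k_a{}^{bc}=e^b_Ie^c_Jk_a^{IJ}$. For $\delta e_a=f_a{}^be_b+f_a\bn$, Equation \eqref{eq:PiA} gives
\[
(Wk)\cdot\delta e=\epsilon\sqrt{|h|}\,\big(f_c{}^cK_a{}^a-f_b{}^aK_a{}^b-\epsilon f_b\,k_a{}^{ba}\big).
\]
Hence $W$ is onto, and $\cW$ consists of the $k$ with $K=0$ and $k_{abc}$ traceless. On $\cW$ we have $A(v,v')=\sqrt{|h|}\,v_{abc}v'^{bac}$. This is $-\sqrt{|h|}$ times the metric on totally antisymmetric tensors, and $\frac12\sqrt{|h|}$ times the metric on their orthogonal complement. The two summands are $A$-orthogonal, so $A|_\cW$ is nondegenerate.

For finite $\gamma$, the map $W$ is precomposed with $T$, so its kernel consists of the $T^{-1}v$ with $v$ as above. We have
\[
T[T^{-1}v_a,T^{-1}v'_b]=(1+\gamma^{-2})^{-1}(1-\gamma^{-1}\star)[v_a,v'_b].
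\]
The term with $\star$ lies in $\bn\wedge\bn^\perp$ and drops out of \eqref{eq:PiA}. So $A|_\cW$ is only rescaled, and (1) follows.

Up to constants, $E^\mu\cdot k_\mu$ is the top form $e^{N-3}\wedge d_\omega e\wedge Tk$, and $Wk$ is $e^{N-3}\wedge Tk$. Contracting with $\nu$ shows that, for $v\in\cW$, the density $\wh E\cdot v$ is a constant multiple of $\bn\wedge e^{N-4}\wedge d_\omega e\wedge Tv$ on $\Sigma$. This proves (2). Finally, the only term of $\wh E\cdot k$ with normal derivatives is $-\ell^{-1}(Wk)\cdot\partial_ne$, which proves (3).
\end{proof}

For a $\fg^*$-valued vector density $u=(u^a)$ on $\Sigma$, define $Gu\in\cW$ by
\begin{equation}\label{eq:G}
A(Gu,v)=u\cdot v\qquad\text{for all }v\in\cW .
\end{equation}
The map $G$ is symmetric. It is an algebraic function of the boundary coframe, equivariant under Lorentz transformations and diffeomorphisms of $\Sigma$.

Fix a reference connection $\omega_0$ and put
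\[
p=-W(\omega-\omega_0),\qquad v=G\wh E,\qquad\wh\omega=\omega-v .
\]
Then $\Pi^a\cdot\delta\omega_a=p\cdot\delta e$ up to an exact form, so $(e,p)$ are Darboux coordinates on the classical phase space of \cite{CS19a}. By Lemma \ref{lem:algebra}, $\wh\omega$ is the unique connection in $\omega+\cW$ that satisfies the structural constraint $\wh E|_\cW=0$. It has the form
\begin{equation}\label{eq:omegahat}
\wh\omega=\sigma(e)\,p+m^a(e)\,\partial_ae+m(e),
\end{equation}
with $\sigma$, $m^a$ and $m$ algebraic in $e$.

\subsection{The BV theory}

We add ghosts $\xi$ and $c$ for diffeomorphisms and Lorentz transformations. In a local trivialisation \cite{Pig00},
\begin{align*}
Qe_\mu&=(L_\xi e)_\mu+c\cdot e_\mu, & Q\xi^\mu&=\xi^\nu\partial_\nu\xi^\mu,\\
Q\omega_\mu&=(L_\xi\omega)_\mu-\nabla_\mu c, & Qc&=\xi^\nu\partial_\nu c+\tfrac12[c,c].
\end{align*}
Under a change of trivialisation, $c$ transforms like $\iota_\xi\omega$. With $\Phi=(e,\omega,\xi,c)$ and density-valued antifields $\Phi^\dag$, we set
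\[
\Omega=\int_M\delta\Phi^\dag\delta\Phi,\qquad S=\int_M L_0+\Phi^\dag Q\Phi .
\]
This is the theory of \cite{CS19b}. The covariant Lorentz ghost used there is $\iota_\xi\omega-c$ up to sign, and the corresponding canonical transformation contains no derivatives, so it does not affect $\varpi$.

Varying $S$ gives
\begin{equation}\label{eq:Qomegadag}
Q\omega^{\dag\mu}=E^\mu+\partial_\nu(\xi^\nu\omega^{\dag\mu})-\partial_\nu\xi^\mu\,\omega^{\dag\nu}+c\cdot\omega^{\dag\mu}
\end{equation}
and $\alpha=\int_\Sigma\Theta$, where
\begin{equation}\label{eq:alpha}
\Theta=\Pi^a\cdot\delta\omega_a-\xi^n\,\Phi^\dag\delta\Phi-e^{\dag n}\cdot e_\nu\,\delta\xi^\nu+\omega^{\dag n}\cdot(\delta c-\omega_\nu\,\delta\xi^\nu).
\end{equation}

For a set $\cU$ of coframes, the theory \emph{over} $\cU$ is obtained by requiring $e\in\cU$, with no condition on the other fields.

\section{The corrected BV-BFV theory}\label{sec:positive}

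We can now state the main result.

\begin{theorem}\label{thm:main}
Let $N\geq4$, and let $\cU$ be a nonempty set of coframes that is open in the $C^0$ topology. The following are equivalent.
\begin{enumerate}
\item Some boundary correction makes PCH theory regular over $\cU$.
\item Some boundary correction makes it an exact BV-BFV theory over $\cU$.
\item For every $e\in\cU$, the boundary is nowhere null.
\end{enumerate}
\end{theorem}

Clearly (2) implies (1), and Theorem \ref{thm:null} will show that (1) implies (3). For the remaining implication it suffices to treat the set $\cU_0$ of all coframes with nowhere null boundary, and then restrict to open subsets. Over $\cU_0$ define
\begin{gather*}
\lambda=\ell\xi^n,\qquad\zeta^a=\xi^a+\beta^a\xi^n,\qquad\kappa=c-\lambda\,\omega(\nu)-\iota_\zeta\omega_0,\\
u^a=\ell^{-1}(\omega^{\dag a}+\beta^a\omega^{\dag n}),
\end{gather*}
so that $\xi=\lambda\nu+\zeta$. Let $\mathcal B$ be the open set of boundary coframes induced by elements of $\cU_0$.

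\begin{theorem}\label{thm:positive}
Over $\cU_0$, the correction
\[
\varphi_*=-\frac12\int_\Sigma\lambda\,u\cdot\delta(Gu)
\]
turns PCH theory into an exact BV-BFV theory. Its space of boundary fields is
\[
\cF^\partial=T^*\big(\mathcal B\times C^\infty(\Sigma)[1]\times\mathfrak X(\Sigma)[1]\times\Omega^0(\Sigma,\fg)[1]\big),
\]
with the canonical one-form
\[
\alpha^\partial=\int_\Sigma p\cdot\delta e+\lambda^\dag\delta\lambda+\zeta_a^\dag\delta\zeta^a+\kappa^\dag\cdot\delta\kappa .
\]
The projection $\pi$ is local, and on the body it is the classical reduction $(e,\omega)\mapsto(e,p)$. The action $S^\partial$ is local, and its part free of the ghost momenta is
\begin{equation}\label{eq:Sboundary}
\int_\Sigma\big(\kappa-\iota_\zeta(\wh\omega-\omega_0)\big)\cdot E^n(e,\wh\omega)-(\lambda\bn+\iota_\zeta e)\cdot E_e^n(e,\wh\omega).
\end{equation}
\end{theorem}

\begin{proof}
We bring $\alpha_{\varphi_*}$ to canonical form up to one remainder, and then show that $Q$-invariance forces the remainder to vanish. Tangential derivatives may be made covariant by means of reference connections, so all the expressions below are global.

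\emph{Step 1: the uncorrected form.} On $\wt\cF$ put
\[
\lambda^\dag=-e^{\dag n}\cdot\bn,\qquad\kappa^\dag=\omega^{\dag n},\qquad\zeta^\dag_a=-e^{\dag n}\cdot e_a-\kappa^\dag\cdot(\omega-\omega_0)_a,
\]
and $y^a=\ell^{-1}(e^{\dag a}+\beta^ae^{\dag n})$. The variables $z=(e,p,\lambda,\zeta,\kappa,\lambda^\dag,\zeta^\dag,\kappa^\dag)$ exhibit $\wt\cF$ as a bundle over $\cF^\partial$. Its fibres are connected, with coordinates
\begin{equation}\label{eq:fibre}
u,\ v,\ y,\ \ell,\ \beta,\ \omega_n,\ c^\dag,\ \xi^\dag,\ \text{and the normal derivatives of all fields.}
\end{equation}

Let $I$ be the ideal generated by $\lambda$, $u$ and their tangential derivatives. We call a one-form \emph{negligible} if it is of the type
\begin{equation}\label{eq:negligible}
\delta f+\int_\Sigma X\,\delta\lambda+X_a\,\delta\zeta^a+\lambda Y\cdot\delta e+\lambda Y'\cdot\delta\kappa,
\end{equation}
with $f,X,X_a,Y,Y'$ local and $X,X_a\in I$. We write $\equiv$ for equality modulo negligible forms. The identity $\lambda^2=0$ will be used throughout.

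Substituting $\partial_n=\ell\nu+\beta^a\partial_a$ gives
\[
\xi^ne^{\dag\mu}\cdot\delta e_\mu+e^{\dag n}\cdot e_\mu\,\delta\xi^\mu=\lambda\,y\cdot\delta e+e^{\dag n}\cdot\big(\delta(\lambda\bn)+e_a\,\delta\zeta^a\big).
\]
The same identity holds with $(\omega,\omega^\dag,u,\omega(\nu))$ in place of $(e,e^\dag,y,\bn)$. The terms $\xi^nc^\dag\delta c$ and $\xi^n\xi^\dag\delta\xi$ are negligible, because $\lambda\,\delta\xi$ and $\lambda\,\delta c$ are combinations of $\lambda\delta\lambda$, $\lambda\delta\zeta$ and $\lambda\delta\kappa$. Thus \eqref{eq:alpha} becomes
\begin{equation}\label{eq:step1}
\alpha\equiv z^*\alpha^\partial-\int_\Sigma\lambda\,u\cdot\delta\wh\omega-\int_\Sigma\lambda\,u\cdot\delta v .
\end{equation}

\emph{Step 2: the action of $Q$.} Let $\partial_\perp=\partial_n-\beta^a\partial_a$. From $Qg=L_\xi g$ we get
\begin{align*}
Q\ell&=\xi^\mu\partial_\mu\ell+\ell\,\partial_\perp\xi^n,\\
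Q\beta^a&=\xi^\mu\partial_\mu\beta^a+\partial_\perp\xi^a+\beta^a\partial_\perp\xi^n+\epsilon\ell^2h^{ab}\partial_b\xi^n .
\end{align*}
Together with \eqref{eq:Qomegadag}, these give
\begin{multline*}
Qu^a=\wh E^a+\xi^\mu\partial_\mu u^a+(\partial_b\xi^b+\beta^b\partial_b\xi^n)u^a-(\partial_b\xi^a+\beta^a\partial_b\xi^n)u^b\\
+c\cdot u^a+\epsilon\ell h^{ab}\partial_b\xi^n\,\kappa^\dag .
\end{multline*}
Let $\cL$ denote the Lie derivative along $\zeta$ plus the action of $\kappa+\iota_\zeta\omega_0$. Let $O(\lambda)$ denote a multiple of the undifferentiated field $\lambda$. Then
\begin{equation}\label{eq:Q}
Q\lambda=\cL\lambda,\qquad Qe_a=\cL e_a+\partial_a\lambda\,\bn+O(\lambda),\qquad Qu=\wh E+\cL u+R+O(\lambda),
\end{equation}
where $R^a=\epsilon h^{ab}\partial_b\lambda\,\kappa^\dag$. Put $s=Gu$. Since $G$ is algebraic and equivariant,
\[
Qs=v+\cL s+R'+O(\lambda),\qquad R'=GR+\partial_a\lambda\,G^a(e)u,
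\]
where $G^a$ is the derivative of $G$ in the direction $\bn\,dx^a$.

\emph{Step 3: the correction.} We have
\[
L_Q(\lambda\,u\cdot\delta s)=Q\lambda\;u\cdot\delta s-\lambda\,Qu\cdot\delta s-\lambda\,u\cdot\delta Qs .
\]
The terms $O(\lambda)$ contribute zero or a negligible multiple of $\delta\lambda$. The terms with $\cL$ add up to the divergence $\cL(\lambda u\cdot\delta s)$, plus negligible terms in $\delta\zeta$ and $\delta\kappa$. By the symmetry of $G$,
\[
\int_\Sigma\lambda\,\wh E\cdot\delta s\equiv\int_\Sigma\lambda\,\delta u\cdot v\equiv\int_\Sigma\lambda\,u\cdot\delta v,
\]
where the second step uses $\delta(\lambda u\cdot v)=\delta\lambda\,u\cdot v-\lambda\,\delta u\cdot v+\lambda\,u\cdot\delta v$. Therefore
\[
L_Q\varphi_*\equiv\int_\Sigma\lambda\,u\cdot\delta v+\frac12\int_\Sigma\lambda\,(R\cdot\delta s+u\cdot\delta R').
\]
The first integral cancels the last term of \eqref{eq:step1}. In the second we remove $\delta$ from $\kappa^\dag$ by adding an exact form. The result is
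\begin{equation}\label{eq:step3}
\alpha_{\varphi_*}\equiv z^*\alpha^\partial-\int_\Sigma\lambda\,u\cdot\delta\wh\omega+\int_\Sigma\lambda\,\partial_a\lambda\,\big(\kappa^\dag\cdot l^a(\delta u)+M_1^a(u,\delta u)\big),
\end{equation}
where the linear maps $l^a$ and the bilinear forms $M_1^a$ depend algebraically on $e$ and on no other field.

\emph{Step 4: normal form.} By \eqref{eq:omegahat} and an integration by parts,
\[
-\int_\Sigma\lambda\,u\cdot\delta\wh\omega\equiv\int_\Sigma-\lambda\,\tau\cdot\delta p+J\cdot\delta e,\qquad\tau=\sigma^{\mathsf T}u,\quad J=\partial_a\lambda\,(m^a)^{\mathsf T}u .
\]
Set
\[
\wt e=e+\lambda\tau,\qquad\wt\kappa=\kappa+\lambda\,\partial_a\lambda\;l^a(u).
\]
Under the integral sign we have
\begin{align*}
p\cdot\delta e-\lambda\tau\cdot\delta p&\equiv p\cdot\delta\wt e,\\
\kappa^\dag\cdot\delta\kappa+\lambda\,\partial_a\lambda\,\kappa^\dag\cdot l^a(\delta u)&\equiv\kappa^\dag\cdot\delta\wt\kappa,\\
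J\cdot\delta e&\equiv J\cdot\delta\wt e+\lambda\,\partial_a\lambda\,M_2^a(u,\delta u),
\end{align*}
with $M_2^a$ algebraic in $e$. Since $u$ is odd, the antisymmetric part of $M_1^a+M_2^a$ contributes a negligible form. Call the symmetric part $M^a$.

In \eqref{eq:negligible} we may replace $\delta e$ and $\delta\kappa$ by $\delta\wt e$ and $\delta\wt\kappa$, at the cost of changing $X$ within $I$. Then $J\cdot\delta\wt e$ and all the non-exact negligible terms are absorbed by adding elements of $I$ to $p,\lambda^\dag,\zeta^\dag,\kappa^\dag$. We obtain local functions $\wt z$, congruent to $z$ modulo $I$, which define a map $\pi$ with
\begin{equation}\label{eq:step4}
\alpha_{\varphi_*}=\pi^*\alpha^\partial+\delta f+\rho,\qquad\rho=\int_\Sigma\lambda\,\partial_a\lambda\,M^a(\wt e)(u,\delta u).
\end{equation}
The substitution $z\mapsto\wt z$ fixes $\lambda$ and $u$, and it is the identity modulo $I$. It can therefore be inverted order by order in $I$. Hence $\wt z$ and \eqref{eq:fibre} are coordinates on $\wt\cF$, and $\pi$ is a surjective submersion with connected fibres.

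\emph{Step 5: the remainder vanishes.} From $L_Q\varpi_{\varphi_*}=0$ we get $L_Q\delta\rho=-L_Q\pi^*\varpi^\partial$. Every term on the right contains a factor $\delta\wt z$, so $L_Q\delta\rho$ vanishes on pairs of vectors tangent to the fibres of $\pi$. Evaluate it at $u=0$ on a vector $X$ that varies only $u$ and a vector $Y$ that varies only $v$ and $\partial_ne_a$. The coefficient $\lambda\partial_a\lambda M^a(\wt e)$ is a function of $\wt z$, and $M^a$ is symmetric, so we obtain
\[
\int_\Sigma\lambda\,\partial_a\lambda\,M^a\big(Y(Qu),X(u)\big)=0 .
\]
At lowest order in the variables of nonzero degree, \eqref{eq:Q} gives $Y(Qu)=Y(\wh E)$. This is arbitrary by Lemma \ref{lem:algebra}, and so is $X(u)$. The products $\lambda\partial_a\lambda$ are linearly independent, so $M^a=0$. Thus $\rho=0$, and Proposition \ref{prop:CMR} applies.

\emph{Step 6: the boundary action.} On the locus $u=y=c^\dag=\xi^\dag=0$, the only surviving difference between $\wt z$ and $z$ is the shift of $p$ that comes from $\lambda\,e^{\dag n}\cdot\delta\bn$. So $\pi$ has a section given by finite local formulae, and $Q^\partial$ and $S^\partial$ are local.

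The part of $S^\partial$ free of ghost momenta is linear in the ghosts. Its coefficients are the restrictions to the body of $Q^\partial\lambda^\dag$, $Q^\partial\zeta^\dag$ and $Q^\partial\kappa^\dag$. They can be computed at any point of the fibre, and by Lemma \ref{lem:algebra} we can choose a point with $\wh E=0$. There $\omega=\wh\omega$, and $Q$ of every element of $I$ vanishes. Since $Qe^{\dag n}=E_e^n$ and $Q\omega^{\dag n}=E^n$ on the body, we find \eqref{eq:Sboundary}.
\end{proof}

\begin{remark}
The densities $E^n$ and $E_e^n$ are the torsion and Einstein equations pulled back to $\Sigma$. So \eqref{eq:Sboundary} imposes the Gauss, momentum and Hamiltonian constraints on the representative $\wh\omega$, as in \cite{CS19a,CCS21a}.
\end{remark}

\begin{remark}
Without the correction, the term $\lambda\,u\cdot\delta v$ survives in \eqref{eq:step1}. It pairs two directions that lie in the kernel on the body, and this is the singularity found in \cite{CS19b}. The correction vanishes if $\xi^n|_\Sigma=0$, so it leaves the boundary-preserving theory of that paper unchanged.
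\end{remark}

\section{Null boundaries}\label{sec:null}

The map $G$ was defined by means of $h^{-1}$. We now show that the restriction this entails cannot be avoided.

\begin{theorem}\label{thm:null}
Let $N\geq4$, and let $\cU$ be a $C^0$-open set of coframes containing one for which $\Sigma$ is null at some point. Then no boundary correction makes PCH theory regular over $\cU$. In particular, this holds when $\cU$ is the set of all coframes.
\end{theorem}

The tools will be used again for corners, so we set them up for both purposes.

\subsection{Model solutions}\label{sec:model}

Take $e\in\cU$ and $x_0\in\Sigma$. Let $w=1$, $2$ or $\frac12$ according as $\Sigma$ is null, spacelike or timelike at $x_0$. Choose a frame of $\cV$ in which the conormal at $x_0$ is a positive multiple of $e^1-we^0$. Choose coordinates $y^I$ with $dy^I=e^I$ at $x_0$, such that $x^n=y^1-wy^0$ is a collar coordinate. Consider the coframe $a\,dy^I$, where
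\[
a=1\ \ (\Lambda=0),\qquad a=r_\Lambda/y^0\ \ (\Lambda>0),\qquad a=r_\Lambda/y^{N-1}\ \ (\Lambda<0).
\]
Here $r_\Lambda$ is the (anti-)de Sitter radius, and the origin is placed so that $a(x_0)=1$. With its Levi-Civita connection, this coframe solves the field equations. It agrees with $e$ at $x_0$, so we can glue it into $e$ near $x_0$ without leaving $\cU$.

We use $(x^n,y^0,y^2,\dots,y^{N-1})$ as fixed coordinates on $M$, and we vary $w$ slightly by setting $y^1=x^n+wy^0$. The derivatives $D_I=\partial/\partial y^I$ are $D_0=\partial_0-w\partial_n$, $D_1=\partial_n$, and $D_I=\partial_I$ for $I\geq2$. The scalar wave operator, multiplied by $a^2$, is
\begin{equation}\label{eq:wave}
\sL=a^{2-N}\eta^{IJ}D_I\,a^{N-2}D_J=(1-w^2)\,\partial_n^2+\sL_1\partial_n+\sL_2 .
\end{equation}
The operators $\sL_1$ and $\sL_2$ are tangential and do not depend on $x^n$ or $y^2$. Their principal parts are $2w\partial_0$ and $-\partial_0^2+\sum_{I\geq2}\partial_I^2$. The Green form of $\sL$ is
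\[
\{\psi',\psi\}=\int_\Sigma a^{N-2}(\psi'\partial^n\psi-\psi\,\partial^n\psi'),\qquad\partial^n=(1-w^2)\partial_n+w\partial_0 .
\]

Let $\sq$ be the linearisation of $Q$ at the model solution, with all ghosts and antifields set to zero. A tangent vector $X$ is a \emph{cocycle} if $\sq X=0$. Put $j=3$ if $\Lambda\geq0$ and $j=0$ if $\Lambda<0$, so that $a$ does not depend on $y^1,y^2,y^j$. Put
\[
\Delta=(D_1^2+D_2^2)^2\,(D_1^2+D_2^2+\eta_{jj}D_j^2).
\]
For $\Lambda<0$, the last factor acts on solutions of $\sL\psi=0$ as the nonzero tangential operator
\begin{equation}\label{eq:radial}
-\sum_{I\geq3}a^{2-N}\partial_I\,a^{N-2}\partial_I .
\end{equation}

\begin{lemma}\label{lem:waves}
There is a linear differential operator $\psi\mapsto X_\psi$ from functions to variations of $(e,\omega)$, with coefficients independent of $x^n$ and $y^2$, that has the following properties. If $\sL\psi=0$, then $X_\psi$ is a cocycle. For solutions $\psi,\psi'$ given as formal power series in $x^n$ with coefficients compactly supported near $x_0$,
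\begin{equation}\label{eq:pairing}
\varpi(X_{\psi'},X_\psi)=k_0\,\{\psi',\Delta\psi\},
\end{equation}
where $k_0$ is a nonzero constant. The same formula holds for solutions independent of $y^2$, with the integration in that direction omitted on both sides.
\end{lemma}

\begin{proof}
Consider two vectors of operators, with components only in the directions $1,2,j$:
\[
\mathsf b=(D_2,\,-D_1,\,0),\qquad\mathsf c=\big(D_1D_j,\ D_2D_j,\ -\eta_{jj}(D_1^2+D_2^2)\big).
\]
They are orthogonal to each other and to $D$, and $(\mathsf b\cdot\mathsf b)(\mathsf c\cdot\mathsf c)=\eta_{jj}\Delta$. Hence $H_{IJ}=(\mathsf b_I\mathsf c_J+\mathsf c_I\mathsf b_J)\psi$ is transverse and traceless for every $\psi$. Let $X_\psi$ consist of the variation $\frac12aH^I{}_J\,dy^J$ of the coframe and the induced variation of the Levi-Civita connection.

The linearised torsion equation holds identically, and the Holst term drops out by the Bianchi identity. For the tensor mode $\delta g=a^2H$, the linearised Einstein equation is the familiar one, $\sL H_{IJ}=0$. Thus $X_{\psi'}\cdot\sq X_\psi$ is a nonzero constant multiple of $a^{N-2}H'^{IJ}\sL H_{IJ}$.

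At a solution, the identity $\varpi=-L_Q\Omega$ is Green's formula
\[
\varpi(X',X)=\pm\int_M X'\cdot\sq X-X\cdot\sq X'.
\]
So $\varpi(X_{\psi'},X_\psi)$ is a nonzero constant multiple of $\{H'^{IJ},H_{IJ}\}$. The translations $D_1,D_2,D_j$ commute with $\sL$ and are skew for the Green form on solutions, which gives \eqref{eq:pairing}. All coefficients are independent of $y^2$, so the same computation proves the last statement.
\end{proof}

\subsection{Consequences of regularity}\label{sec:consequences}

Let $C\subset\Sigma$ be a closed submanifold through $x_0$, of codimension zero or one. Suppose we are given a local $Q$-invariant two-form on the jets of the fields along $C$.

Let $\partial$ be $\partial_n$ or $\partial_2$. Let $\Phi(t,\theta)$ be a family that agrees near $x_0$ with the model solution for $w=w(t)$, and that has $\xi=\theta\partial$, $c=0$ and vanishing antifields there. The model is invariant under $\partial$, so $Q$ vanishes at $\Phi(t,\theta)$ near $x_0$. Its linearisation is
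\[
\sq_\theta=\sq+\theta\partial,\qquad\sq_\theta^2=0 .
\]
Denote the two-form at $\Phi(t,\theta)$ by $B=B_0+\theta B_1$. For vectors supported near $x_0$, invariance reads
\begin{equation}\label{eq:invariance}
B(\sq_\theta Y,X)=\pm B(Y,\sq_\theta X).
\end{equation}
From now on, signs depend only on degrees and play no role. The forms $B_i$ involve transversal derivatives up to some order $r$. They are therefore given by finite matrices $J_i(t)$ of differential operators on $C$, with arbitrary smooth coefficients.

We now turn this into linear algebra. Let $O\subset C$ be a small coordinate neighbourhood of $x_0$. Let $\mathfrak U$ be a maximal family of nonempty open subsets of $O$ that is closed under finite intersections, and put
\[
\mathbb F=\varinjlim_{U\in\mathfrak U}C^\infty(U).
\]
This is a field. Indeed, either $\{f\neq0\}$ belongs to $\mathfrak U$ and $f$ is invertible, or by maximality it is disjoint from some member of $\mathfrak U$ and $f=0$ in $\mathbb F$.

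The ring $\cD$ of differential operators with coefficients in $\mathbb F$ is a left and right Noetherian domain. It therefore has a division ring of fractions $\KK$, in which any finitely many elements have a common right denominator \cite{GW}. The formal adjoint $*$ extends to $\KK$. Finitely many identities in $\cD$ hold simultaneously on some $U\in\mathfrak U$. If $P\in\cD$ is nonzero, there are $f,f'\in C_c^\infty(U)$ with $\int f'Pf\neq0$.

Put $\mathcal R=\KK[[t]]$. Let $V$ be the right $\mathcal R$-module of formal power series in the coordinates transversal to $C$, whose coefficients are columns over $\mathcal R$ indexed by the components of the BV fields. A polynomial element with entries in $\cD[t]$, applied to a test function $f$, gives an actual family of tangent vectors. After Taylor expansion in $t$, the maps $\sq$ and $\partial$ act on $V$, and $B_i(Y,X)=Y^*J_iX$. Equation \eqref{eq:invariance} is an identity of operators, so it holds on $V$, and also when coefficients in $\KK((t))$ are allowed.

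Let $K\subset V$ be the kernel of $B_0$, and let $\cK\subset V[\theta]$ be the kernel of $B$. Then $\sq_\theta\cK\subset\cK$, and $\theta X\in\cK$ if and only if $X\in K$.

\begin{lemma}\label{lem:lift}
If the kernel of the two-form has property \textup{(E)}, then for every $X\in K$ there is $X'\in V$ with $X+\theta X'\in\cK$.
\end{lemma}

\begin{proof}
We must show that $J_1(\ker J_0)\subset\operatorname{im}J_0$ over $\mathcal R$.

First consider a smooth family $X(t)$ of actual tangent vectors with $J_0X=O(t^k)$. We claim that
\begin{equation}\label{eq:approx}
X=\wh X+O(t^k),\qquad J_0\wh X=0,\qquad J_1\wh X=J_0\wh X',
\end{equation}
for smooth families $\wh X,\wh X'$ defined on all of $C$. To see this, extend $X(0)$ by (E), subtract the extension, divide by $t$ and repeat.

Every nonzero element of $\mathcal R$ is a unit times a power of the central element $t$. Row and column operations therefore make $J_0$ diagonal, with entries $0$ or powers of $t$. Suppose that an entry $t^k$ with $k\geq1$ occurs. Then there are columns $X,Y$ with
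\[
J_0X=O(t^k),\qquad Y^*J_0=O(t^k),\qquad Y^*J_0X=t^k .
\]
Truncate them modulo $t^{k+1}$ and clear denominators on the right. Now $X$ and $Y$ have entries in $\cD[t]$, and $Y^*J_0X=t^kP+O(t^{k+1})$ with $0\neq P\in\cD$. Choose $f,f'$ with $\int f'Pf\neq0$, and apply \eqref{eq:approx} to $Xf$. We find
\[
B_0(Yf',Xf)=B_0(Yf',Xf-\wh X)=O(t^{2k}),
\]
a contradiction. So all nonzero diagonal entries are $1$. Consequently, $\operatorname{im}J_0$ consists of the columns annihilated by all $Y^*$ with $Y^*J_0=0$.

It remains to show that $J_0X=0$ and $Y^*J_0=0$ imply $Y^*J_1X=0$. Otherwise $Y^*J_1X$ has some finite order $k\geq0$ in $t$. Truncate, clear denominators and choose $f,f'$ as before, so that $B_1(Yf',Xf)$ has order exactly $k$. Applying \eqref{eq:approx} with $k+1$ in place of $k$ gives
\[
B_1(Yf',Xf)=B_0(Yf',\wh X')+O(t^{k+1})=O(t^{k+1}),
\]
which is again a contradiction.
\end{proof}

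Put $Z=\{X\in V:\sq X\in K\}$. The next lemma says that $\partial$ can be moved onto $Z$ without creating poles in $t$.

\begin{lemma}\label{lem:transport}
Assume \textup{(E)}. For every homogeneous $X\in Z$ and every $i\geq0$ there is $X_i\in Z$ such that
\[
B_0(\partial^iY,X)=\pm B_0(Y,X_i)
\]
for all homogeneous cocycles $Y$, including those with coefficients in $\KK((t))$.
\end{lemma}

\begin{proof}
Since $\partial$ preserves cocycles, it suffices to treat $i=1$. By Lemma \ref{lem:lift} there is a homogeneous $X'$ with $\sq X+\theta X'\in\cK$. Put $X_1=\partial X-X'$, so that $\sq_\theta X-\theta X_1\in\cK$. Applying $\sq_\theta$ gives $\theta\,\sq X_1\in\cK$, that is, $X_1\in Z$. For a cocycle $Y$ we have $\sq_\theta Y=\theta\,\partial Y$, and the formula follows from \eqref{eq:invariance}.
\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Suppose that $\ker\varpi_\varphi$ is a subbundle. Let $x_0$ be a null point, and apply the above to $\varpi_\varphi$ with $C=\Sigma$, $\partial=\partial_n$ and $w=1+t$. The coefficient $d=1-w^2$ in \eqref{eq:wave} has order $1$ in $t$, while $\sL_1$ is a unit of $\mathcal R$.

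The equation
\[
\mu_0=-\sL_1-d\,\sL_2\,\mu_0^{-1}
\]
can be solved by iteration in powers of $t$, and its solution is a unit $\mu_0\in\mathcal R$. The element $\mu=\mu_0/d$ has order $-1$ and satisfies $d\mu^2+\sL_1\mu+\sL_2=0$. Therefore $\psi=\exp(x^n\mu)$ is a formal solution of $\sL\psi=0$ over $\KK((t))$. The cocycle $Y=X_\psi$ satisfies $\partial_nY=Y\mu$.

For homogeneous $X\in Z$, Lemma \ref{lem:transport} gives
\[
(\mu^*)^i\,B_0(Y,X)=\pm B_0(Y,X_i)\qquad\text{for all }i\geq0 .
\]
The right-hand side involves only the $r$-jet of $Y$, and $X_i$ has no poles, so its order in $t$ is bounded below independently of $i$. The order of $(\mu^*)^i$ is $-i$. It follows that
\begin{equation}\label{eq:orthogonal}
B_0(Y,X)=0\qquad\text{for all }X\in Z .
\end{equation}

We now contradict \eqref{eq:orthogonal}. The term $\delta L_Q\varphi=-L_Q\delta\varphi$ vanishes on pairs of cocycles, so $B_0$ agrees with $\varpi$ on them. For $t\neq0$, both sides of \eqref{eq:pairing} are bidifferential operators in the Cauchy data of $\psi$ and $\psi'$, with coefficients rational in $t$. Hence \eqref{eq:pairing} also holds for solutions over $\KK((t))$.

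Let $\psi'$ be the solution with $\psi'=0$ and $\partial_n\psi'=1$ at $x^n=0$. Then
\[
B_0(X_{\psi'},Y)=-k_0\,d\,a^{N-2}\,(\Delta\psi)\big|_{x^n=0}.
\]
If $\Lambda\geq0$, the last factor is $\mu^6$ plus lower powers of $\mu$ with left coefficients in $\cD$, so it has order $-6$. If $\Lambda<0$, it is the operator \eqref{eq:radial} times an element $\mu^4+\cdots$ of order $-4$. In both cases it is nonzero.

Let $X$ be the Taylor polynomial of $X_{\psi'}$ of degree $r+1$ in $x^n$, multiplied by a power of $t$ that removes its poles. The operator $\sq$ has order one, so the $r$-jet of $\sq X$ vanishes and $X\in Z$. But $B_0(Y,X)\neq0$, contrary to \eqref{eq:orthogonal}.
\end{proof}

This also completes the proof of Theorem \ref{thm:main}.

\section{Corners}\label{sec:corners}

Let $\Sigma_+\subset\Sigma$ be a compact domain with smooth boundary $\Gamma\neq\emptyset$, and put $\varpi_+=\int_{\Sigma_+}\delta\Theta$. The density $L_Q\delta\Theta$ integrates to zero over $\Sigma$, so it is a divergence \cite{And}. Hence $L_Q\varpi_+$ is a local two-form of degree $1$ on the jets of the fields along $\Gamma$. This is the pre-corner form, and extending the theory to codimension two by reduction requires its kernel to be a subbundle.

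A boundary correction adds an $L_Q$-exact density to $\delta\Theta$, so it does not change the pre-corner form. What remains is the freedom to add to $\varpi_+$ a local two-form $\chi$ of degree $0$ on the jets along $\Gamma$. The corrected pre-corner form is
\[
\varpi^\Gamma_\chi=L_Q(\varpi_++\chi).
\]

\begin{theorem}\label{thm:corner}
Let $N\geq4$, and let $\cU$ be any nonempty $C^0$-open set of coframes. There is no $\chi$ for which $\ker\varpi_\chi^\Gamma$ is a subbundle over $\cU$.
\end{theorem}

\begin{proof}
Suppose that there is one. Take $x_0\in\Gamma$ and a coframe in $\cU$ for which $\Sigma$ is not null at $x_0$. The spacelike vectors form a nonempty open subset of $T_{x_0}\Sigma$, so we can choose the model of Section \ref{sec:model} with $\partial_2$ transversal to $\Gamma$. We can also arrange that $\Gamma$ is given in $\Sigma$ by $x^m=0$, where $x^m$ is $y^2$ minus an affine function of the other tangential coordinates. Replace the coordinate $y^2$ by $x^m$, so that $\partial_m=D_2$.

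The form $\varpi^\Gamma_\chi$ is $Q$-invariant. Apply Section \ref{sec:consequences} to it, with $C=\Gamma$, $\partial=\partial_m$ and constant $w\in\{2,\frac12\}$. Nothing depends on $t$, so we work over $\KK$. Let $\mathcal S$ be the two-dimensional right $\KK$-vector space of formal solutions of $\sL\psi=0$ that are independent of $x^m$. For $\psi\in\mathcal S$ we have $\sq_\theta X_\psi=0$. We compute $B$ on these vectors in two ways.

\emph{Direct computation.} The term $L_Q\chi$ vanishes on $\sq_\theta$-closed vectors. For cocycles $Y,Y'$ supported near $x_0$ in $\Sigma$, we have
\[
(L_Q\varpi_+)(Y',Y)=\pm\theta\int_{\Sigma_+}\partial_m\big(\delta\Theta(Y',Y)\big)=\pm\theta\int_\Gamma\delta\Theta(Y',Y).
\]
Both ends of this identity depend only on jets along $\Gamma$. Since $w^2\neq1$, the Cauchy data of a solution can be cut off in the direction $x^m$. The identity therefore applies to elements of $\mathcal S$, and Lemma \ref{lem:waves} gives
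\begin{equation}\label{eq:cornerpairing}
B(X_{\psi'},X_\psi)=\pm\theta\,k_0\,\{\psi',\Delta\psi\}_\Gamma\qquad(\psi,\psi'\in\mathcal S),
\end{equation}
where the Green form is now integrated over $\Gamma$.

This Green form is nondegenerate on $\mathcal S$, again because $w^2\neq1$. On $\mathcal S$ we have $\Delta=\partial_n^4(\partial_n^2+\eta_{jj}D_j^2)$. The operator $\partial_n$ is injective on $\mathcal S$, since $\partial_n\psi=0$ implies $\sL_2\psi=0$. If $\Lambda<0$, the second factor acts as \eqref{eq:radial}. If $\Lambda\geq0$, it sends the solution with Cauchy data $(0,1)$ to a solution with boundary value $-\sL_1/(1-w^2)\neq0$. In both cases $\Delta\neq0$ on $\mathcal S$, so \eqref{eq:cornerpairing} is not identically zero.

\emph{Computation from regularity.} For $\psi\in\mathcal S$, let $\psi_i$ be the formal solution whose Cauchy data are those of $\psi$ multiplied by $(x^m)^i/i!$. Then $\partial_m^i\psi_i=\psi$. By induction on the power of $x^n$ in \eqref{eq:wave}, the series $\psi_i$ vanishes to total order $i$ in $(x^n,x^m)$. For large $i$ the $r$-jet of $X_{\psi_i}$ therefore vanishes, and Lemma \ref{lem:transport} gives
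\begin{equation}\label{eq:cornerorth}
B_0(X_\psi,X)=\pm B_0(X_{\psi_i},X_i)=0\qquad\text{for all }X\in Z .
\end{equation}

The space $V/K$ is finite-dimensional over $\KK$, and $B_0$ is nondegenerate on it. By \eqref{eq:invariance}, the orthogonal complement of $Z/K=\ker\sq$ in this space is the image of $\sq$. Thus
\[
X_\psi=Y_0+\sq Y_1,\qquad Y_0\in K,\quad Y_1\in V .
\]
Choose $Y_0+\theta Y_0'\in\cK$ by Lemma \ref{lem:lift}, and put $Y_2=-\partial Y_1-Y_0'$. Then
\[
X_\psi-\sq_\theta Y_1-\theta Y_2\in\cK .
\]
Applying $\sq_\theta$ shows that $Y_2\in Z$. For $\psi'\in\mathcal S$ we conclude from \eqref{eq:invariance} and \eqref{eq:cornerorth} that
\[
B(X_{\psi'},X_\psi)=B(X_{\psi'},\sq_\theta Y_1)\pm\theta\,B_0(X_{\psi'},Y_2)=0 .
\]
This contradicts the direct computation.
\end{proof}

\begin{remark}
The proofs of Theorems \ref{thm:null} and \ref{thm:corner} use the theory only through the model solutions, the form of $\sq_\theta$ and Lemma \ref{lem:waves}. They apply to the Einstein--Hilbert BV theory as well, with $X_\psi=a^2H$ and one more order in the truncation of $X_{\psi'}$. So the exclusion of null and type-changing boundaries in \cite{CS16} is also necessary on $C^0$-open sets of metrics. Both proofs need propagating modes, in agreement with the regularity of three-dimensional gravity \cite{CaSc}.
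\end{remark}

\begin{thebibliography}{HMRS26}

\bibitem[And]{And} I. M. Anderson, \emph{The variational bicomplex}, Utah State University technical report (1989).

\bibitem[CaSc]{CaSc} G. Canepa and M. Schiavina, \emph{Fully extended BV-BFV description of General Relativity in three dimensions}, arXiv:1905.09333.

\bibitem[CC24]{CC24} G. Canepa and A. S. Cattaneo, \emph{Corner structure of four-dimensional General Relativity in the coframe formalism}, Ann. Henri Poincar\'e \textbf{25} (2024), arXiv:2202.08684.

\bibitem[CC25]{CC25} G. Canepa and A. S. Cattaneo, \emph{BV pushforward of Palatini--Cartan gravity}, arXiv:2507.06279.

\bibitem[CCS21a]{CCS21a} G. Canepa, A. S. Cattaneo and M. Schiavina, \emph{Boundary structure of General Relativity in tetrad variables}, Adv. Theor. Math. Phys. \textbf{25} (2021), arXiv:2001.11004.

\bibitem[CCS21b]{CCS21b} G. Canepa, A. S. Cattaneo and M. Schiavina, \emph{General Relativity and the AKSZ construction}, Commun. Math. Phys. \textbf{385} (2021), arXiv:2006.13078.

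\bibitem[CCT21]{CCT21} G. Canepa, A. S. Cattaneo and M. Tecchiolli, \emph{Gravitational constraints on a lightlike boundary}, Ann. Henri Poincar\'e \textbf{22} (2021), arXiv:2010.14871.

\bibitem[CFT26]{CFT26} A. S. Cattaneo, F. Fila-Robattino and M. Tecchiolli, \emph{The reduced Dirac structure of General Relativity on manifolds with corners}, arXiv:2607.28262.

\bibitem[CMR11]{CMR11} A. S. Cattaneo, P. Mnev and N. Reshetikhin, \emph{Classical and quantum Lagrangian field theories with boundary}, Proceedings of the Corfu Summer Institute 2011, arXiv:1207.0239.

\bibitem[CMR14]{CMR14} A. S. Cattaneo, P. Mnev and N. Reshetikhin, \emph{Classical BV theories on manifolds with boundary}, Commun. Math. Phys. \textbf{332}, 535--603 (2014).

\bibitem[CS16]{CS16} A. S. Cattaneo and M. Schiavina, \emph{BV-BFV approach to General Relativity: Einstein--Hilbert action}, J. Math. Phys. \textbf{57} (2016), arXiv:1509.05762.

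\bibitem[CS17]{CS17} A. S. Cattaneo and M. Schiavina, \emph{On time}, Lett. Math. Phys. \textbf{107}, 375--408 (2017).

\bibitem[CS19a]{CS19a} A. S. Cattaneo and M. Schiavina, \emph{The reduced phase space of Palatini--Cartan--Holst theory}, Ann. Henri Poincar\'e \textbf{20}, 445--480 (2019).

\bibitem[CS19b]{CS19b} A. S. Cattaneo and M. Schiavina, \emph{BV-BFV approach to General Relativity: Palatini--Cartan--Holst action}, Adv. Theor. Math. Phys. \textbf{23} (2019), arXiv:1707.06328.

\bibitem[GW]{GW} K. R. Goodearl and R. B. Warfield, \emph{An introduction to noncommutative Noetherian rings}, 2nd ed., Cambridge University Press (2004).

\bibitem[HMRS26]{HMRS26} O. Hrytseniak, L. Mrini, A. Riello and M. Schiavina, \emph{Reduction and superselection of General Relativity on a null surface with boundary}, arXiv:2612.10036.

\bibitem[MSW20]{MSW20} P. Mnev, M. Schiavina and K. Wernli, \emph{Towards holography in the BV-BFV setting}, Ann. Henri Poincar\'e \textbf{21} (2020), arXiv:1905.00952.

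\bibitem[Pig00]{Pig00} O. Piguet, \emph{Ghost equations and diffeomorphism invariant theories}, Class. Quant. Grav. \textbf{17}, 3799--3806 (2000).

\bibitem[SCS]{SCS} F. M. Castela Sim\~ao, A. S. Cattaneo and M. Schiavina, \emph{BV equivalence with boundary}, arXiv:2109.05268.

\end{thebibliography}

\end{document}
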